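\documentclass[final,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\loc}{\mathsf{locate}}
\newcommand{\wild}{\mathord{\diamond}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\sloppy

\begin{frontmatter}
\title{An Efficient Shift Rule for \\ Pseudorandom De Bruijn Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A keyed family of De Bruijn sequences is constructed, for every order and over every fixed alphabet, with polynomial-time shift rule, random access, and decoding. Every key yields an exact De Bruijn sequence. If one-way functions exist, no polynomial-time observer reading letters at positions of its choice can tell the sequence from a uniformly random word. Without any assumption, the construction gives efficient shift rules for De Bruijn sequences whose normalized correlations, up to any prescribed polynomial order, are all exponentially small.
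\end{abstract}

\begin{keyword}
De Bruijn sequence \sep shift rule \sep nonlinear feedback shift register \sep pseudorandom function \sep correlation measure
\MSC[2010] 94A55 \sep 94A60 \sep 05C45
\end{keyword}
\end{frontmatter}

\section{Introduction}

A sequence $x$ of period $k^n$ over the alphabet $[k]\eqdef\{0,1,\dots,k-1\}$ is a De Bruijn sequence of order $n$, or an $(n,k)$-DB sequence, if each word of length $n$ occurs in it exactly once per period. Its shift rule maps each such word to the one that follows it. These are the rules of the $n$-stage feedback shift registers (FSRs) that pass through all $k^n$ states.

The best known example is the greedy prefer-max sequence~\cite{Mar34}. Its factorization into Lyndon words~\cite{FreMai78} led to polynomial-time decoding~\cite{KocRadRyt16}, and to the linear-time shift rule of Amram, Ashlagi, Rubin, Svoray, Schwartz, and Weiss~\cite{Amr19}, later extended in~\cite{AmrRub20}. Many other efficient shift rules are now available. Most of them come from joining the cycles of a simpler register~\cite{JanFraBoe91,GabSawWilWon20}, from the recursion of Lempel~\cite{Lem70}, or from interleaving~\cite{MitEtzPat96}.

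One of the oldest reasons for wanting such rules is to generate random-looking sequences with a guaranteed period~\cite{Gol67,Fre82}. Yet the structure that guarantees the period tends to show in the output. The rule of~\cite{Amr19} implies that the prefer-max sequence satisfies $x_{t+n}=x_t$ at all but an $O(1/n)$ fraction of its positions. In the same way, a rule that joins the cycles of a register along a spanning tree agrees with that register almost everywhere. De Bruijn sequences have been designed for cryptographic use~\cite{ManGon12}, but to our knowledge none has been proved pseudorandom under a standard assumption. In the other direction, Naor and Reingold~\cite{NaoRei02} constructed pseudorandom permutations of $\{0,1\}^n$ that are single cycles. Successive states of these permutations do not overlap, so they are not shift rules.

We show that an exact De Bruijn property, an efficient shift rule, and provable pseudorandomness can be had together, over every alphabet including the binary one. We construct a keyed family of $(n,k)$-DB sequences in which the shift rule, the letter at a given position, and the position of a given word all take polynomial time. If one-way functions exist, the family is indistinguishable from uniformly random words, even by an observer who adaptively reads letters anywhere in the period (Theorem~\ref{th:crypto}). The assumption is also necessary. In the language of~\cite{GolGolNus10} the family is truthful, since the De Bruijn property holds for every key. With no assumption at all, we obtain efficient shift rules for sequences in which every correlation of order at most $q$, in the sense of Mauduit and S\'ark\"ozy~\cite{MauSar97}, is an exponentially small fraction of the period (Theorem~\ref{th:corr}). Here $q$ may be any polynomial in $n$.

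Both results rest on a new recursion (Theorem~\ref{th:interp}). It spreads out a given De Bruijn sequence, and fills the gaps with letters masked by an \emph{arbitrary} function of earlier letters. The outcome is always a De Bruijn sequence, and no cycles need to be joined. Two earlier ideas go into it. The first is the use of nonlinear homomorphisms between De Bruijn graphs of distant orders, studied by Alhakim and Akinwande~\cite{AlhAki08}. The preimage of a De Bruijn cycle under such a map generally splits into cycles that are hard to control. The second is the universal partial cycle, a De Bruijn cycle with wildcards~\cite{CheKitMutSun17,Fil23}. We pull back a structure of the latter kind, and use its wildcard to discard the accumulated masks at regular intervals.

Section~\ref{sec:prelim} fixes notation and lists the known results we rely on. The recursion is given in Section~\ref{sec:shift}, and is iterated in Section~\ref{sec:alg} to obtain the sequences and their algorithms. Section~\ref{sec:random} proves pseudorandomness, and Section~\ref{sec:discuss} discusses what remains open.

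\section{Preliminaries}
\label{sec:prelim}

The alphabet size $k\geq 2$ is fixed, and all implied constants may depend on it. Letters are added modulo $k$. The $i$th letter of a word $W$ is $W[i]$, counting from $1$. Periodic sequences are indexed by $\Z$, or by residues modulo the period. In an $(n,k)$-DB sequence $x$, the \emph{window at position $t$} is $x_{t-n+1}\dots x_t$. As in~\cite{Amr19}, the \emph{shift rule} $\nxt\colon[k]^n\to[k]^n$ returns the whole next state, that is, it maps the window at $t$ to the window at $t+1$. We often use the fact that the window at a uniformly random position is uniform in $[k]^n$.

\begin{definition}
\label{def:family}
A \emph{keyed family} assigns an $(n,k)$-DB sequence $x^\kappa$ to every order $n$ and every key $\kappa$ for that order. It is \emph{efficient} if a random key can be generated in time polynomial in $n$, and if, given $\kappa$, each of the following takes deterministic worst-case polynomial time:
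\begin{enumerate}[(a)]
\item computing the shift rule of $x^\kappa$;
\item computing $x^\kappa_t$ from $t\in\Z_{k^n}$;
\item computing the position of a given window.
\end{enumerate}
It is \emph{pseudorandom} if every probabilistic algorithm running in time polynomial in $n$ has advantage $n^{-\omega(1)}$ in distinguishing the oracle $t\mapsto x^\kappa_t$, for a random secret $\kappa$, from a uniformly random function $\Z_{k^n}\to[k]$.
\end{definition}

We use three known results.
\begin{enumerate}[(i)]
\item In the lexicographically least $(n,k)$-DB sequence, the letter at a given position and the position of a given window are computable in time polynomial in $n$~\cite{KocRadRyt16}. Complementing the letters gives the same for the prefer-max sequence.
\item If one-way functions exist, then so do pseudorandom functions with any polynomial input and output lengths~\cite{HasImpLevLub99,GolGolMic86}. These are keyed polynomial-time functions that no polynomial-time oracle algorithm distinguishes from random functions with non-negligible advantage.
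\item Let $Y$ be a real function of independent random variables, and suppose that changing the $i$th variable changes $Y$ by at most $c_i$. Then $\Pr[\abs{Y-\E Y}\geq s]\leq 2\exp(-2s^2/\sum_i c_i^2)$ for all $s>0$~\cite{McD89}.
\end{enumerate}

The recursion is driven by the following finite object.

\begin{definition}
\label{def:clock}
Let $r\geq 2$ and $P\eqdef k^{r-1}$. A \emph{clock of order $r$} consists of words $u,v\in[k]^{r-1}$ and $W_0,\dots,W_{k-1}\in[k]^{P-1}$ with two properties. Each $W_\sigma$ begins with $v$ and ends with $u$. Each word of $[k]^r$ has exactly one occurrence in the list of $2k$ words $u\sigma v$ and $W_\sigma$, $\sigma\in[k]$.
\end{definition}

Consider a sequence in which single letters alternate with words $W_\sigma$, all chosen freely. Any $r$ consecutive letters of it reveal their position modulo $P$, which explains the name.

\begin{example}
\label{ex:clock}
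For $k=2$ and $r=4$, take $u=001$, $v=110$, and $W_\sigma=110\sigma001$. The subwords of length $4$ are
\[001\sigma,\quad 01\sigma1,\quad 1\sigma11,\quad \sigma110,\quad 110\sigma,\quad 10\sigma0,\quad 0\sigma00,\quad \sigma001,\]
and these list $[2]^4$ without repetition. This clock is the universal partial cycle $001\wild110\wild$ of~\cite{CheKitMutSun17}. In a general clock the words $W_\sigma$ may differ in many places, and this freedom will give us clocks over all alphabets.
\end{example}

\section{Sequence Construction}
\label{sec:shift}

Fix a clock of order $r$, with $P=k^{r-1}$, and an integer $m\geq1$ coprime to $k$. Put $\lambda\eqdef\floor{m/P}$, so that $\lambda P<m$. Every integer $t$ has unique representations
\[t=Pi+\varphi=Pj+\ell m,\qquad 0\leq\varphi,\ell<P.\]
We call $\varphi$ the \emph{phase} of $t$, $\ell$ its \emph{level}, and $j$ its \emph{source}. We set $J(t)\eqdef i$ if $\varphi<r$, and $J(t)\eqdef i+1$ otherwise. The function $J$ is nondecreasing, and $j\leq i\leq J(t)$.

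\begin{definition}
\label{def:interp}
Let $a$ be an $(m+1,k)$-DB sequence and let $h\colon[k]^\lambda\to[k]$. The \emph{interpolation} of $a$ by $h$ is the sequence $x$ with $x_{Pj}\eqdef a_j$ for all $j$, and
\begin{equation}
\label{eq:rec}
x_t\eqdef x_{t-m}+h(I_t)+W_{a_{J(t)}}[\varphi]
\end{equation}
for all $t$ of phase $\varphi\neq0$. Here $I_t\eqdef x_{t-m+P}\,x_{t-m+2P}\dots x_{t-m+\lambda P}$ is the \emph{input} of $t$.
\end{definition}

If $t$ has source $j$ and level $\ell\geq1$, then for $0\leq p\leq\lambda$ the position $t-m+pP$ precedes $t$, has source $j+p$, and has level $\ell-1$. Hence $x$ is well defined, by induction on the level, and it repeats after $Pk^{m+1}=k^{m+r}$ letters. Informally, $a_j$ is written at position $Pj$ and then copied $P-1$ times at intervals of $m$, receiving a further mask each time.

Our goal in this section is to prove that the choice of $h$ is unrestricted.

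\begin{theorem}
\label{th:interp}
Clocks of every order $r\geq18$ exist over $[k]$. For any clock of order $r$, any $m\geq 1$ coprime to $k$, any $(m+1,k)$-DB sequence $a$, and any function $h$, the interpolation of $a$ by $h$ is an $(m+r,k)$-DB sequence.
\end{theorem}

\begin{example}
Take the clock of Example~\ref{ex:clock}, with $m=1$ and $a=0011$. Then $\lambda=0$, so $h$ is a constant, which we take to be $0$. Each block of eight letters starts with $a_i$ and has the successive differences $W_{a_{i+1}}$. We get
\[x=\underline{0}1000001\ \underline{0}1001110\ \underline{1}0110001\ \underline{1}0111110,\]
a $(5,2)$-DB sequence whose underlined letters spell $a$.
\end{example}

The proof takes three lemmas. The first uses the difference map of Lempel~\cite{Lem70}, and a connectivity argument in the spirit of~\cite{BecHei11}.

\begin{lemma}
\label{lem:clock}
There is a clock of order $r$ for every $r\geq18$.
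\end{lemma}
\begin{proof}
Let $L\eqdef r-2$. We first find $\alpha,\beta\in[k]^L$ for which the cyclic pattern $Q\eqdef\alpha\wild\wild\beta\wild\wild$ has the following property.
\begin{quote}
$(*)$ Any two subwords of $Q$ of length $L-2$ that start at different places differ in a coordinate where neither has a $\wild$.
\end{quote}
Choose $\alpha$ and $\beta$ at random, and consider two such subwords at cyclic distance $\Delta\neq0$. Each contains at most two symbols $\wild$. Their agreement therefore imposes at least $L-6$ equations between the letters at places $p$ and $p+\Delta$, where $p$ ranges within an arc shorter than half of $Q$. Such an arc contains no coset of the subgroup generated by $\Delta$, so the equations form a forest. They hold with probability at most $k^{-(L-6)}$. Since $\binom{2L+4}{2}<2^{L-6}$ for $L\geq16$, some choice satisfies $(*)$.

For $\sigma\in[k]$ define the word $C_\sigma\eqdef\alpha\,\sigma\,(-\sigma)\,\beta\,\sigma\,(\gamma-\sigma)$, with the letter $\gamma$ chosen so that the letters of each $C_\sigma$ sum to $1$. Let $C$ be the cyclic word $C_0C_1\dots C_{k-1}$. By $(*)$, a subword of $C$ of length at least $L-2$ determines its place in $Q$. If it covers the place of a $\wild$, it also determines its place in $C$. Let $G$ be the De Bruijn graph with vertices $[k]^L$ and edges $[k]^{L+1}$. Then $C$ is a closed trail in $G$ that uses all edges at $\alpha$ and at $\beta$, and visits every other vertex at most once. Deleting its edges, together with the vertices $\alpha$ and $\beta$, leaves a balanced graph $G'$.

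We claim that $G'$ is connected. For $w\in[k]^{L-1}$, the edges $\sigma w\tau$ join all vertices with suffix $w$ to all vertices with prefix $w$. Call this complete bipartite graph the \emph{cell} of $w$. If $w$ is one of the four distinct prefixes and suffixes of length $L-1$ of $\alpha$ and $\beta$, the cell loses one vertex and only the edges at that vertex. Otherwise $w$ occurs at most once in $C$, and the cell loses no vertex and at most one edge. In both cases what remains of the cell is connected. Every vertex of $G'$ lies in the cell of its prefix and in the cell of its suffix. It thus suffices to show that the De Bruijn graph with vertices $[k]^{L-1}$ and edges $[k]^L$ stays connected when the edges $\alpha$ and $\beta$ are deleted. By $(*)$ the middle $L-2$ letters of $\alpha$ and $\beta$ differ, so these edges lie in different cells of that graph. Each of its cells loses at most one edge and stays connected, which proves the claim.

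Insert an Euler circuit of $G'$ into $C$, at the vertex that follows the visit to $\beta$ in $C_0$. Reading the last letter of each edge gives an $(r-1,k)$-DB sequence $z$, of period $P$. The visits to $\alpha$ cut $z$ into $k$ pieces, which begin with $\sigma(-\sigma)\beta$ for the $k$ values of $\sigma$. Each of the $k-1$ pieces that avoid the insertion has sum $1$. A full period of $z$ has sum $0$, so the remaining piece has sum $1$ as well.

There are $k$ sequences $y$ satisfying $y_t-y_{t-1}=z_t$. They have period $P$, and together they contain each word of $[k]^r$ once. Let $u$ be the word ending in $0$ whose differences are $\alpha$, and let $v$ be the word beginning with $0$ whose differences are $\beta$. The value of $y$ increases by $1$ from one visit to $\alpha$ to the next. Hence each $y$ has exactly one visit per period, ending at some time $t$, with $y_t=0$, and different sequences $y$ select different visits. Around that visit $y$ reads $u\sigma v$, where $\sigma=y_{t+1}$. The words $W_\sigma\eqdef y_{t+2}\dots y_{t+P}$ complete the clock.
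\end{proof}

Next we observe that $x$ depends on $a$ in a triangular way.

\begin{lemma}
\label{lem:tri}
Fix $h$. If $t$ has source $j$ and level $\ell$, then $x_t-a_j$ is determined by $\ell$ and the word $a_{j+1}\dots a_{J(t)}$.
\end{lemma}
\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. In~\eqref{eq:rec}, the position $t-m$ has source $j$, and the positions of $I_t$ have sources in $(j,J(t)]$. All of them precede $t$ and have level $\ell-1$, so the hypothesis applies to them. The phase $\varphi$ is determined by $\ell$. If $\varphi<r$, the last term of~\eqref{eq:rec} is the constant $v[\varphi]$. Otherwise it is determined by $a_{J(t)}$, and $J(t)>j$.
\end{proof}

\begin{lemma}
\label{lem:decode}
From the word $x_{t-m-r+1}\dots x_t$ alone, one can compute the phase of $t$ and the window of $a$ at position $J(t)$. For a fixed clock this takes $O(m)$ evaluations of $h$ and polynomial time.
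\end{lemma}
\begin{proof}
Write $t=Pi+\varphi$. For every $s$, including multiples of $P$, let
\[y_s\eqdef x_s-x_{s-m}-h(I_s).\]
The given word determines $y_{t-r+1}\dots y_t$. All the words $W_\sigma$ begin with $v$, so by~\eqref{eq:rec} we have $y_{Pj+1}\dots y_{Pj+P-1}=W_{a_{j+1}}$ for every $j$. If $\varphi<r$, then $y_{t-r+1}\dots y_t$ is the subword of $u\,y_{Pi}\,v$ ending at coordinate $r+\varphi$. If $\varphi\geq r$, it is the subword of $W_{a_{i+1}}$ ending at coordinate $\varphi$. By Definition~\ref{def:clock} we learn $\varphi$, and in the second case also $a_{i+1}$. From now on we can work with indices relative to $i$.

For $j=i,i-1,\dots,J(t)-m$ in turn, we recover $a_j$ and all the letters $x_s$ with $s\leq t$ and source $j$. Assume this has been done for the larger sources. Then~\eqref{eq:rec} gives the difference $x_s-x_{s-m}$ for each $s\leq t$ of source $j$ and nonzero level. So we only need one position of source $j$ inside the given word. If $j>i-m$, then $0\leq t-Pj<Pm$, and one of the positions $Pj+\ell m$, $0\leq\ell<P$, lies in $(t-m,t]$. The value $j=i-m$ is needed only when $\varphi<r$, and then the position $Pj+(P-1)m=Pi-m$ is at least $t-m-r+1$. At most $r+P(m+1)$ evaluations of $h$ are used.
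\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:interp}]
The first statement is Lemma~\ref{lem:clock}. By Lemma~\ref{lem:decode}, the $m+r$ letters ending at $t$ determine the phase of $t$ and the window of $a$ at $J(t)$. That window determines $J(t)$ modulo $k^{m+1}$, so $t$ is determined modulo $Pk^{m+1}=k^{m+r}$. Hence the $k^{m+r}$ subwords of length $m+r$ in a period of $x$ are distinct.
\end{proof}

\section{Efficient Shift-Rule Algorithm}
\label{sec:alg}

One interpolation leaves every $P$th letter unmasked. We therefore interpolate a linear number of times, after which the unmasked letters are exponentially sparse.

Let $r_*\eqdef18+k$, and fix a clock of each order from $18$ to $r_*$. These are finitely many tables, independent of $n$. Given $n$, put $D\eqdef\floor{n/(4r_*)}$ and $n_0\eqdef n$. For $0\leq d<2D$, let $r_d$ be the least integer $r\geq18$ with $n_d-r$ coprime to $k$, so that $r_d<r_*$. Set
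\[m_d\eqdef n_d-r_d,\quad n_{d+1}\eqdef m_d+1,\quad P_d\eqdef k^{r_d-1},\quad\lambda_d\eqdef\floor{m_d/P_d}.\]
All the $n_d$ are at least $n/2$, and all the $P_d$ are at most $P_*\eqdef k^{r_*}$. Thus $\lambda_*\eqdef\min_d\lambda_d=\Omega(n)$.

\begin{definition}
\label{def:tower}
Let $h_d\colon[k]^{\lambda_d}\to[k]$, $0\leq d<2D$, be any functions. Let $x^{(2D)}$ be the prefer-max $(n_{2D},k)$-DB sequence, and let $x^{(d)}$ be the interpolation of $x^{(d+1)}$ by $h_d$, using the clock of order $r_d$. The \emph{tower sequence} of these functions is $x\eqdef x^{(0)}$.
\end{definition}

By Theorem~\ref{th:interp}, each $x^{(d)}$ is an $(n_d,k)$-DB sequence. Writing $\Lambda_d\eqdef P_0\cdots P_{d-1}=k^{n-n_d}$, we have $x^{(d)}_t=x_{\Lambda_dt}$.

The \emph{depth} of a position $s\in\Z_{k^n}$ is the largest $d\leq2D$ with $\Lambda_d\mid s$. Suppose $s=\Lambda_dt$ has depth $d<2D$. Its level and its input are those of $t$ in $x^{(d)}$. Its \emph{parents} are the positions of the letters that appear on the right of~\eqref{eq:rec}, namely
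\[\Lambda_d(t-m_d+pP_d)\quad(0\leq p\leq\lambda_d),\qquad\text{and}\qquad\Lambda_{d+1}J(t).\]
A parent has either a greater depth, or the same depth and a smaller level. Positions of depth $2D$ have no parents. The \emph{ancestors} of a set of positions are its members, their parents, the parents of these, and so on. They do not depend on the functions $h_d$. Although the recursion is deep, there are few of them.

\begin{lemma}
\label{lem:anc}
An interval of $L$ positions has at most $L+O(n^2)$ ancestors. In particular, a single position has at most $M=O(n^2)$ ancestors.
\end{lemma}
\begin{proof}
Let $S_0$ be the given interval, viewed in $\Z$. Let $T_d$ be $S_d$ extended to the left by $P_dm_d$ positions, and let $S_{d+1}$ be the interval from $\floor{\min T_d/P_d}$ to $\lceil\max T_d/P_d\rceil$. In $x^{(d)}$, lowering the level by one moves a position to the left by at most $m_d$. By induction, the ancestors of depth $d<2D$ lie in $\Lambda_dT_d$, and those of greater depth are ancestors of $\Lambda_{d+1}S_{d+1}$.

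From $\abs{S_{d+1}}\leq\abs{S_d}/P_d+m_d+3$ we get $\abs{S_d}\leq L/\Lambda_d+O(n)$. Multiples of $P_d$ in $T_d$ do not give positions of depth $d$. So there are at most $L/\Lambda_d-L/\Lambda_{d+1}+O(n)$ ancestors of depth $d<2D$, and at most $L/\Lambda_{2D}+O(n)$ of depth $2D$. Summing over $d$ gives the bound.
\end{proof}

\begin{algorithm}[H]
\caption{The shift rule of the tower sequence.}
\label{alg:next}
\begin{algorithmic}[1]
\Statex $\loc(d,w)$, where $w\in[k]^{n_d}$:
\If{$d=2D$}
  \State return the position of $w$ in the prefer-max sequence
\EndIf
\State compute from $w$ the phase $\varphi$ and the window $w'$ of $x^{(d+1)}$ \label{l:decode}
\State $J\gets\loc(d+1,w')$
\If{$\varphi<r_d$}
  \State return $(P_dJ+\varphi)\bmod k^{n_d}$
\Else
  \State return $(P_d(J-1)+\varphi)\bmod k^{n_d}$
\EndIf
\Statex
\Statex $\nxt(\sigma w)$, where $\sigma\in[k]$ and $w\in[k]^{n-1}$:
\State $t\gets\loc(0,\sigma w)$
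\State evaluate $x$ on the ancestors of $t+1$, parents first \label{l:eval}
\State return $wx_{t+1}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{th:alg}
For all functions $h_d$, the tower sequence is an $(n,k)$-DB sequence, and Algorithm~\ref{alg:next} computes its shift rule. Each of the tasks (a)--(c) of Definition~\ref{def:family} takes $O(n^2)$ evaluations of the functions $h_d$ and polynomial additional time. Any $L$ consecutive letters can be computed with $L+O(n^2)$ evaluations.
\end{theorem}
\begin{proof}
The De Bruijn property was noted above. Line~\ref{l:decode} is Lemma~\ref{lem:decode}, and the lines after it recover $t$ from $J(t)$ and the phase of $t$. By downward induction on $d$, the call $\loc(d,w)$ returns the position of $w$ in $x^{(d)}$. It makes $O(n)$ evaluations at each depth. To compute letters, as in line~\ref{l:eval}, we apply~\eqref{eq:rec} once for each ancestor of depth less than $2D$, and Lemma~\ref{lem:anc} bounds their number. All operations on the prefer-max sequence take polynomial time by (i) of Section~\ref{sec:prelim}.
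\end{proof}

\section{Pseudorandomness}
\label{sec:random}

We first analyze the tower sequence when the functions $h_d$ are truly random. The register is started in a random state, which amounts to rotating the sequence by a random $\rho$. Rotation does not change the shift rule.

\begin{theorem}
\label{th:ideal}
There is $c_0>0$ such that the following holds for all large $n$. Let the functions $h_d$, the position $\rho\in\Z_{k^n}$, and the letters $U_t$, $t\in\Z_{k^n}$, be uniform and independent. Consider any algorithm that asks for at most $q$ positions $t$, adaptively, and is afterwards told $\rho$. Its view when the answers are $x_{\rho+t}$ and its view when the answers are $U_t$ are at total variation distance at most $q^22^{-c_0n}$.
\end{theorem}

A letter given by~\eqref{eq:rec} is fresh as long as its input has not occurred before, so the task is to rule out repeated inputs. The prefer-max sequence has long repeats at predictable distances. We show that the first $D$ interpolations destroy these repeats, and that the last $D$ then hide every letter the algorithm is likely to see.

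The next two lemmas concern a single interpolation, in the notation of Section~\ref{sec:shift}, with one of our fixed clocks. We shall also use a \emph{levelled interpolation}, in which $h$ in~\eqref{eq:rec} is replaced by a function $f_\ell$ that depends on the level $\ell$ of $t$. It need not be a De Bruijn sequence, but Lemma~\ref{lem:tri} holds for it with the same proof.

\begin{lemma}
\label{lem:unif}
Fix an interpolation $x$, possibly levelled, and let $t$ be uniform among the positions of a given level $\ell\leq P-2$. Then $x_tx_{t+P}\dots x_{t+(2\lambda-1)P}$ is uniform in $[k]^{2\lambda}$.
\end{lemma}
\begin{proof}
The source $j$ of $t$ is uniform modulo $k^{m+1}$, so $a_j,\dots,a_{j+m}$ are independent and uniform. The positions in question have sources $j,\dots,j+2\lambda-1$. They are at most $Pj+(P-2)m+2\lambda P\leq P(j+m)$, so $J$ is at most $j+m$ on them. Fix $a_{j+2\lambda},\dots,a_{j+m}$. By Lemma~\ref{lem:tri}, the map from $a_j\dots a_{j+2\lambda-1}$ to the word in the statement is a triangular bijection.
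\end{proof}

For an $(n,k)$-DB sequence $x$ and $\delta\not\equiv0\pmod{k^n}$, let $g_x(t,\delta)$ be the least $g\geq0$ with $x_{t-g}\neq x_{t+\delta-g}$. This is the length of the repeat that ends at $t$ and at $t+\delta$, and it is at most $n-1$. The following lemma describes how one interpolation changes it.

\begin{lemma}
\label{lem:step}
Fix $a$, an integer $1\leq\mu\leq\lambda$, and $\delta\not\equiv0\pmod{k^{m+r}}$. Let $h$ and $t=Pi+\varphi$ be uniform and independent, and let $x$ be the interpolation of $a$ by $h$. Except with probability $O(m^2k^{-\mu/2})$, either $g_x(t,\delta)<P(\mu+1)$, or $P\mid\delta$ and
\begin{equation}
\label{eq:step}
g_x(t,\delta)\leq P\,g_a(i,\delta/P)+\varphi-(P-1)m.
\end{equation}
\end{lemma}
\begin{proof}
When $P\mid\delta$, put $j\eqdef i-g_a(i,\delta/P)$. The sequence $a$ differs from its shift by $\delta/P$ at $j$, and agrees with it on $(j,i]$. By Lemma~\ref{lem:tri},
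\begin{equation}
\label{eq:differ}
x_s\neq x_{s+\delta}\quad\text{for all $s\leq Pi$ of source $j$,}
\end{equation}
and this holds in levelled interpolations too. Call $i$ \emph{remote} if $P\mid\delta$ and $Pj+(P-1)m\leq Pi$. For remote $i$, taking $s=Pj+(P-1)m$ in~\eqref{eq:differ} gives~\eqref{eq:step}.

Let $B$ be the interval $(Pi-P\mu,Pi]$. Let $\mathcal{A}$ be the event that $i$ is not remote and $x_s=x_{s+\delta}$ for all $s\in B$. A disagreement in $B$ gives $g_x(t,\delta)<P(\mu+1)$, so it is enough to bound $\Pr[\mathcal{A}]$.

Let $T$ be the closure of $B\cup(B+\delta)$ under the steps $s\mapsto s-m+pP$, $0\leq p\leq\lambda$, taken from positions of nonzero level. It is the translate by $Pi$ of a fixed set of size $O(m)$. Consider the levelled interpolation with independent uniform functions $f_1,\dots,f_{P-1}$, and define two events in it:
\begin{itemize}
\item[$\mathcal{R}$:] $I_s=I_{s+pP}$ for some $s\in T$ of nonzero level and some $1\leq p<\lambda$;
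\item[$\mathcal{C}$:] two positions of $T$ with different nonzero levels have equal inputs.
\end{itemize}
Compute the letters on $T$ in order of level, sampling function values when they are first needed. The levelled process and the original one behave identically until an input recurs at a new level. They can thus be coupled to agree on $T$ outside $\mathcal{C}$. It remains to prove three bounds in the levelled process:
\begin{enumerate}[(a)]
\item $\Pr[\mathcal{R}]\leq\abs{T}\lambda k^{-\lambda}$;
\item $\Pr[\mathcal{C}\setminus\mathcal{R}]\leq\abs{T}^2k^{-\lambda}$;
\item $\Pr[\mathcal{A}\setminus\mathcal{R}]\leq k^{-\mu/2}$.
\end{enumerate}

For (a), by Lemma~\ref{lem:unif} the words $I_s$ and $I_{s+pP}$ occur at offsets $0$ and $p$ in a uniform word of length $2\lambda$. They are equal with probability $k^{-\lambda}$.

For (b), let $s\in T$ have level $\ell+1$, and let $s'\in T$ have a level between $1$ and $\ell$. Fix $i$ and $f_1,\dots,f_{\ell-1}$. This fixes $I_{s'}$, and also the inputs of the $\lambda$ positions of level $\ell$ that make up $I_s$. If two of the latter inputs coincide, then $\mathcal{R}$ holds. Otherwise $f_\ell$ makes $I_s$ uniform, and $I_s=I_{s'}$ with probability $k^{-\lambda}$.

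For (c), note that $B$ contains $\mu$ positions of each level, and that outside $\mathcal{R}$ those of any one nonzero level have distinct inputs. Suppose first that $P\nmid\delta$, and fix $i$ and $f_1,\dots,f_{P-2}$. If $s\in B$ has level $P-1$, then $s+\delta$ has a smaller level, so $I_s$ and $x_{s+\delta}$ are fixed. When these $\mu$ inputs are distinct, the letters $x_s$ are independent and uniform, and $\mathcal{A}$ has probability at most $k^{-\mu}$.

Now suppose that $P\mid\delta$, and fix an $i$ that is not remote. Then the position $s_0\in(Pi-m,Pi]$ of source $j$ exists and has a level $\ell\leq P-2$. By~\eqref{eq:differ}, $x_{s_0}\neq x_{s_0+\delta}$, so $\mathcal{A}$ fails if $s_0\in B$. Otherwise, each $s\in B$ of level $\ell+1$ satisfies $s_0<s<s_0+m$ and $s\equiv s_0+m\pmod P$. Hence $s_0$ is one of the positions of $I_s$, and $I_s\neq I_{s+\delta}$. Fix $f_1,\dots,f_\ell$. The event $\mathcal{A}$ prescribes the value of
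\[f_{\ell+1}(I_s)-f_{\ell+1}(I_{s+\delta})\]
for each of these $\mu$ positions $s$. When the words $I_s$ are distinct, the graph with edges $\{I_s,I_{s+\delta}\}$ has no loops and at least $\mu$ non-isolated vertices. It therefore contains a forest with at least $\mu/2$ edges. The differences along a forest are independent and uniform, which gives (c).
\end{proof}

We return to the tower. The bound~\eqref{eq:step} does little to a repeat of the greatest possible length, but it multiplies any shortfall from that length.

\begin{lemma}
\label{lem:norepeat}
Let the functions $h_d$ and the position $t\in\Z_{k^{n_D}}$ be uniform and independent. Uniformly in $\delta\not\equiv0\pmod{k^{n_D}}$,
\[\Pr\left[g_{x^{(D)}}(t,\delta)\geq\lambda_*\right]\leq2^{-\Omega(n)}.\]
\end{lemma}
\begin{proof}
Put $t_D\eqdef t$, and write $t_d=P_dt_{d+1}+\varphi_d$ with $0\leq\varphi_d<P_d$, for $D\leq d<2D$. Each $t_d$ is uniform, and the phases $\varphi_d$ are uniform and independent. Put $\delta_D\eqdef\delta$, and define $\delta_{d+1}\eqdef\delta_d/P_d$ for as long as $d<2D$ and $P_d\mid\delta_d$. Let $\delta_F$ be the last number so defined. For $D\leq d\leq F$ we have $\delta_d\not\equiv0\pmod{k^{n_d}}$, and we set $g_d\eqdef g_{x^{(d)}}(t_d,\delta_d)$.

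Apply Lemma~\ref{lem:step} at each of these depths below $2D$, conditioning on the deeper functions, with $\mu\eqdef\floor{\lambda_*/P_*}-1=\Omega(n)$. Outside an event of probability $2^{-\Omega(n)}$, the following holds. If $F<2D$ then $g_F<\lambda_*$, and for each $D\leq d<F$, either $g_d<\lambda_*$ or
\begin{equation}
\label{eq:chain}
g_d\leq P_dg_{d+1}+\varphi_d-(P_d-1)m_d.
\end{equation}
Assume this, and assume that $g_D\geq\lambda_*$. If $g_{d+1}<\lambda_*$, then the right side of~\eqref{eq:chain} is negative, which forces $g_d<\lambda_*$. So no $g_d$ is below $\lambda_*$. Consequently $F=2D$, and~\eqref{eq:chain} holds for all $D\leq d<2D$.

In terms of the shortfall $e_d\eqdef n_d-1-g_d\geq0$, inequality~\eqref{eq:chain} reads
\[e_d\geq P_de_{d+1}+r_d-1-\varphi_d.\]
If $\varphi_d=0$, this gives $e_d\geq1$. If $e_{d+1}\geq1$, it gives $e_d\geq P_d(e_{d+1}-1)+r_d\geq2e_{d+1}$. Since $e_D<n$, we must have $\varphi_d\neq0$ whenever $D+\log_2n\leq d<2D$. The probability of this is at most $(1-1/P_*)^{D-\log_2n-1}=2^{-\Omega(n)}$.
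\end{proof}

With the repeats removed, the rest is a comparison of experiments that are identical until a bad event occurs, as in~\cite{BelRog06}.

\begin{proof}[Proof of Theorem~\ref{th:ideal}]
We may assume that the algorithm is deterministic. Let $\Lambda\eqdef\Lambda_D\geq2^D$ and $b\eqdef x^{(D)}$. Call a position \emph{inner} if $\Lambda$ divides it, and \emph{outer} otherwise. The inner letters of $x$ spell $b$, which is independent of $h_0,\dots,h_{D-1}$. Define $z_s\eqdef x_s$ for inner $s$, and $z_s\eqdef U_{s-\rho}$ for outer $s$. In Experiments 1, 2, and 3, the query $t$ is answered by $x_{\rho+t}$, $z_{\rho+t}$, and $U_t$, respectively.

Let $A$ be the set of ancestors of the positions $\rho+t$, over all queries $t$, so $\abs{A}\leq qM$. A \emph{collision} is a pair of distinct outer positions in $A$ that have the same depth and equal inputs. Inputs are read from $x$ in Experiment 1, and from $z$ in the other two.

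In Experiment 1, after each query, compute the letters at the new outer ancestors, parents first, sampling values of $h_0,\dots,h_{D-1}$ when they are first needed. Until a collision occurs, each new outer letter is uniform and independent of $\rho$, $b$, and the earlier letters. This is how outer letters behave in Experiment 2, so the two experiments can be coupled to agree unless Experiment 2 has a collision. Experiments 2 and 3 have identical runs unless some queried position $\rho+t$ is inner. That has probability at most $q/\Lambda$, since in Experiment 3 the queries are independent of $\rho$. It therefore suffices to bound each kind of collision in either Experiment 2 or Experiment 3.

An input at depth $d<D$ occupies a progression of $\lambda_d$ positions with difference $\Lambda_{d+1}$. In such a progression, either all positions are inner, or no two consecutive ones are. For an input, the first case occurs exactly at depth $D-1$ and level $1$, and we then call the input inner. The other inputs at depth $D-1$ occupy outer positions only.

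We bound collisions that involve an inner input in Experiment 3. Write $\rho=\Lambda\rho'+\rho''$ with $0\leq\rho''<\Lambda$, and fix $U$ and $\rho''$. Then $\rho'$ is uniform and independent of $b$, and the queries are fixed. The outer positions of $A$ form the translate by $\Lambda\rho'$ of a fixed set, and their depths, levels, and letters are fixed. An inner input is a subword of $b$ of length $\lambda_{D-1}\geq\lambda_*$ at a fixed offset from $\rho'$. By Lemma~\ref{lem:norepeat}, the inner inputs of two distinct positions are equal with probability $2^{-\Omega(n)}$. Since $b$ is a De Bruijn sequence, an inner input is also uniform, so it equals a given input that is not inner with probability $k^{-\lambda_{D-1}}$. The total is $(qM)^22^{-\Omega(n)}$.

We bound the other collisions in Experiment 2. Fix $\rho$, $b$, and a depth $d<D$. The outer letters of $z$ are independent and uniform. As the algorithm runs, reveal the letters on $A$ one at a time. Keep a list of progressions of length $\lambda_d$ and difference $\Lambda_{d+1}$ that are not entirely inner, adding each one just before the first of its positions is revealed. The list has at most $qMn$ entries, and it includes both inputs of any remaining collision at depth $d$.

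Fix two places in the list. Condition on the history up to the moment when the later entry is added, and on all letters outside that progression. The outer letters on it, of which there are at least $\floor{\lambda_*/2}$, are still independent and uniform. At most one choice of them makes the two entries spell the same word. This is clear if the progressions are disjoint. If they overlap, one is a proper translate of the other, and equality determines the letters of the later entry one after another from letters outside it. So the two entries agree with probability at most $k^{-\floor{\lambda_*/2}}$.

Altogether, the distance between Experiments 1 and 3 is at most
\[\frac{q}{\Lambda}+(qM)^22^{-\Omega(n)}+D(qMn)^2k^{-\floor{\lambda_*/2}}\leq q^22^{-\Omega(n)}.\]
The couplings use the same $\rho$ throughout, so the bound holds with $\rho$ included in the view.
\end{proof}

We now replace the random functions by functions with short descriptions. By Theorem~\ref{th:alg}, no such replacement can harm the De Bruijn property.

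\begin{theorem}
\label{th:crypto}
For every $k\geq2$, an efficient pseudorandom keyed family of $(n,k)$-DB sequences exists if and only if one-way functions exist.
\end{theorem}
\begin{proof}
Assume that one-way functions exist, and let $\Phi_\eta$ be a pseudorandom function with key $\eta$ and $n$-bit outputs. Our key is $\kappa=(\eta,\rho)$, with $\rho\in\Z_{k^n}$ uniform. (Sampling $\rho$ from fair bits adds an exponentially small error.) Put $h_d(w)\eqdef\Phi_\eta(d,w)\bmod k$, and $x^\kappa_t\eqdef x_{\rho+t}$. By Theorem~\ref{th:alg} this is an efficient keyed family.

A polynomial-time algorithm that queries $x^\kappa$ can be simulated in polynomial time with an oracle for $\Phi_\eta$. Replacing that oracle by a random function thus changes the acceptance probability negligibly. Each value $h_d(w)$ is then within distance $k2^{-n}$ of uniform, and polynomially many values are used. Making them exactly uniform is another negligible change, and Theorem~\ref{th:ideal} gives pseudorandomness.

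Conversely, suppose that such a family exists, with keys generated from $L=L(n)\geq n$ random bits. The map from these bits to the first $2L$ letters of $x^\kappa$ takes polynomial time. A uniform word lies in its image with probability at most $2^{-L}$. An algorithm inverting the map with non-negligible probability would thus be a distinguisher, so the map is one-way.
\end{proof}

For the unconditional result we use functions of bounded independence. Let $\zeta$ be a primitive complex $k$th root of unity.

\begin{theorem}
\label{th:corr}
For every $k\geq2$ there is $c>0$ such that the following holds for all large $n$ and all $1\leq q\leq2^{cn}$. There is a set of keys, each giving an $(n,k)$-DB sequence $x$, for which key generation and the tasks (a)--(c) of Definition~\ref{def:family} take time polynomial in $n$ and $q$. All but a $2^{-n}$ fraction of the keys satisfy
\begin{equation}
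\label{eq:corr}
\frac{1}{k^n}\abs{\sum_{t\in S}\zeta^{\gamma_1x_{t+\delta_1}+\dots+\gamma_qx_{t+\delta_q}}}\leq2^{-cn}
\end{equation}
simultaneously for all arithmetic progressions $S\subseteq\Z_{k^n}$, all distinct $\delta_1,\dots,\delta_q\in\Z_{k^n}$, and all nonzero $(\gamma_1,\dots,\gamma_q)\in[k]^q$.
\end{theorem}
\begin{proof}
Let $x$ be a tower sequence. Fix $S$, the $\delta_i$, and the $\gamma_i$, and let $Y$ be the real or the imaginary part of the sum in~\eqref{eq:corr}, divided by $k^n$. There are $2^{O(qn)}$ choices of $Y$. Take an integer $K=O(qn)$ such that their number is at most $2^{K-n}$.

First let the functions $h_d$ be uniform and independent, and put $\theta\eqdef\E Y$. The corresponding expectation for the letters $U_t$ is zero. Theorem~\ref{th:ideal}, with the queries $\delta_1,\dots,\delta_q$, gives $\abs{\theta}\leq2q^22^{-c_0n}$.

Next, fix all the functions and change one value $h_d(w)$. The term at $t$ can change only if some ancestor of $\{t+\delta_1,\dots,t+\delta_q\}$ has depth $d$ and input $w$ before the change. Let $t$ be uniform in a residue class modulo $\Lambda_{d+1}$. The ancestors of depth $d$ then lie at no more than $qM$ fixed offsets from $t$. Each is uniform among the positions of its level in $x^{(d)}$, so its input is uniform by Lemma~\ref{lem:unif}. Hence $Y$ changes by at most $2qMk^{-\lambda_d}$. The squares of these bounds, over all $d$ and $w$, sum to at most
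\[V\eqdef8Dq^2M^2k^{-\lambda_*}\leq q^22^{-\Omega(n)}.\]
Integrating the tail bound (iii) of Section~\ref{sec:prelim} yields
\begin{equation}
\label{eq:moment}
\E(Y-\theta)^{2K}\leq2\,K!\,(V/2)^K\leq(KV)^K.
\end{equation}

Each term of $Y$ is computed by reading at most $qM$ function values, adaptively. So $(Y-\theta)^{2K}$ is a linear combination of indicators of events, each prescribing at most $2KqM$ values. Therefore~\eqref{eq:moment} remains true when the values $h_d(w)$ are uniform and only $2KqM$-wise independent.

Such values have short keys. For each prime factor $p$ of $k$, counted with multiplicity, choose a random polynomial of degree less than $2KqM$ over a field of characteristic $p$ and size $2^{O(n)}$, large enough to encode all pairs $(d,w)$. These fields can be built in polynomial time~\cite{Sho90}. Evaluate each polynomial at $(d,w)$, keep one coordinate over the prime field, and read the results as the mixed-radix digits of $h_d(w)$. By Theorem~\ref{th:alg}, the running times are as claimed.

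If $c$ is small enough and $n$ is large, then $q\leq2^{cn}$ implies $\abs{\theta}\leq2^{-cn}/4$ and $16KV2^{2cn}\leq1/2$. By~\eqref{eq:moment} and Markov's inequality,
\[\Pr\left[\abs{Y}>2^{-cn}/2\right]\leq\left(16KV2^{2cn}\right)^K\leq2^{-K}.\]
A union bound over the choices of $Y$ finishes the proof.
\end{proof}

\section{Discussion}
\label{sec:discuss}

We have shown that a shift register can visit every state, follow a polynomial-time rule, and still produce output that cannot be told from random letters. This needs no assumption beyond the one required for pseudorandom generators in general. Over a long stretch of output, the cost is essentially one call to the pseudorandom function per letter.

The exponential form of the bound in Theorem~\ref{th:ideal} cannot be improved. An observer who reads a large multiple of $k^{n/2}$ disjoint windows will probably find two equal ones in a random word, and never in a De Bruijn sequence. Our constant $c_0$ is far from this limit. The clocks of Lemma~\ref{lem:clock} are large, we have not tried to optimize them, and the results should be read as asymptotic. It would be interesting to reach security against $k^{(1/2-o(1))n}$ queries, and to find the keys of Theorem~\ref{th:corr} deterministically.

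The observer in Theorem~\ref{th:crypto} chooses positions, and so can also see the shift rule at uniformly random states. It cannot choose the states. Indeed, the function $h_0$ ignores most letters of a window, and access to $\nxt$ at chosen states would reveal this. We do not know whether an efficient shift rule can be indistinguishable, under such access, from the rule of a uniformly random De Bruijn sequence.

\end{document}
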